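\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cl}{Claim}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Maximal metrics in a conformal class]{An elementary proof of the existence of maximal metrics for the first eigenvalue in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved that every conformal class on a closed surface contains a metric, smooth apart from finitely many conical points, which maximizes the first normalized eigenvalue of the Laplacian, and that the maximum exceeds $8\pi$ unless the surface is a sphere. We give a short proof of both statements. The strict inequality comes from an explicit rotationally symmetric potential on a small disk. The maximal metric is a limit of solutions of a penalized problem, which are bounded in $L^2$ by Bochner's formula. Only linear elliptic theory is needed.
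\end{abstract}

\maketitle

Let $(M,g)$ be a smooth closed connected surface, orientable or not, and let $\lambda_1(g)$ be the first nonzero eigenvalue of $\Delta=-\operatorname{div}_g\nabla$. This paper is about the conformal invariant
$$\Lambda_1(M,[g])=\sup_{\tilde g\in[g]}\lambda_1(\tilde g)\,Vol_{\tilde g}(M).$$
On the sphere it equals $8\pi$ and is attained by the round metric (Hersch \cite{HER}). On any surface it is at least $8\pi$ (Colbois and El Soufi \cite{CES}). Maximizers were studied by Nadirashvili and Sire \cite{NS} and by Kokarev \cite{KOK} under the assumption that this inequality is strict. The general answer is the main result, Theorem 1, of Petrides \cite{PET}:

\begin{theo}\label{thm}
Let $(M,g)$ be a closed connected Riemannian surface. If $M$ is not diffeomorphic to $\Sph^2$, then
$$\Lambda_1(M,[g])>8\pi.$$
In all cases there is a smooth harmonic map $\Phi$ from $M$ to a round sphere such that $\tilde g=|\nabla\Phi|_g^2\,g$ is a smooth metric outside a finite set of conical singularities, and $\lambda_1(\tilde g)\,Vol_{\tilde g}(M)=\Lambda_1(M,[g])$.
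\end{theo}

In \cite{PET}, the strict inequality is deduced from the existence of extremals for a critical Moser--Trudinger inequality \cite{DJLW}, together with a transversality theorem. The maximizer is then obtained through a heat kernel regularization and a series of estimates on eigenfunctions.

The existence part has since been reproved several times. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} maximize over bounded potentials, and Vinokurov \cite{VIN1} simplified their argument. Karpukhin and Stern \cite{KS1} use a min-max construction for Ginzburg--Landau energies. The shortest proof we know is that of Vinokurov \cite{VIN2}. It obtains a maximizing measure by a bubbling analysis, computes the Clarke subdifferential of an eigenvalue which may lie at the edge of the essential spectrum, and applies the regularity theory of harmonic maps into the unit sphere of $\ell^2$. These works also treat higher eigenvalues, which we do not. All of them take the strict inequality from \cite{PET}.

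\medskip We prove the whole of theorem \ref{thm} directly. Call a potential $V\in L^2(M)$ \emph{admissible} if $\Delta-V$ has at most one negative eigenvalue. It will turn out that $\Lambda_1(M,[g])$ is the supremum of $\int V$ over admissible potentials. For the strict inequality, we write down an admissible potential whose integral is arbitrarily close to $2\pi(2+a+a^{-1})$, for some $a>1$. For the existence, we consider the admissible potential nearest in $L^2$ to the constant $1/\eps$. It is smooth and positive, and two test functions show that it stays bounded in $L^2$ as $\eps\to0$. Its weak limit is a maximizer in $L^2$, which is smooth by a plain bootstrap. The argument needs no Moser--Trudinger inequality, no limits of measures, no bubbling analysis, no bound on multiplicities and no regularity theorem for weakly harmonic maps. Even the finiteness of $\Lambda_1(M,[g])$ comes out of the proof.

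Several ideas are borrowed. Working with sign-changing potentials under a bound on the index is due to Grigor'yan, Nadirashvili and Sire \cite{GNS}. The separation argument of claim \ref{euler} is the usual one in the subject (see \cite{NS,PET,KNPP}), and a penalty term was used for the conformal Laplacian by Gursky and P\'erez-Ayala \cite{GPA}. Our Euler--Lagrange equation is the Ginzburg--Landau system, which was brought into this problem in \cite{KS1}. Claim \ref{lower} is a version of the non-concentration arguments of Girouard \cite{GIR} and Kokarev \cite{KOK}. Playing Bochner's formula against a stability inequality goes back, for harmonic maps, to Schoen and Uhlenbeck \cite{SU}, and is used for eigenvalue optimization in \cite{KS2}. Finally, claim \ref{dipole} is a relative of the classical area theorem. On orientable surfaces, its coefficient $b$ also governs the energy of a concentrated bubble in the work of Malchiodi, Rupflin and Sharp \cite{MRS,RUP}. We have not found the test potential of claim \ref{test} or the estimate of claim \ref{ltwo} in the literature.

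\medskip Besides textbook material, we quote the following two facts.

\begin{itemize}
\item[(H)] (Hersch \cite{HER}) If $\mu$ is a finite positive measure without atoms on $\Sph^2\subset\mathbb R^3$, there is a conformal diffeomorphism $G$ of $\Sph^2$ with $\int G\,d\mu=0$.
\item[(KM)] (Koszul and Malgrange \cite{KM}) If $N$ is a smooth function near $0\in\mathbb C$ with values in complex $k\times k$ matrices, then $\partial_{\bar z}P=NP$ has a smooth solution near $0$ with values in invertible matrices.
\end{itemize}

\medskip Section \ref{rigidity} constructs the test potential. Section \ref{existence}, which uses only the statement of claim \ref{test}, produces the maximal metric and completes the proof. The applications of theorem \ref{thm} given in \cite{PET}, in which the conformal class varies, are not revisited here.

\medskip\noindent\textbf{Notation.} We scale $g$ to have volume $1$. Unless otherwise indicated, integrals are over $M$ with respect to $dv_g$. For $V\in L^2(M)$ and $u\in W^{1,2}(M)$ we set
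$$Q_V(u)=\int|\nabla u|^2-\int Vu^2 .$$
Since $W^{1,2}$ embeds compactly in $L^4$, the operator $\Delta-V$ defined by this form is bounded below and has discrete spectrum. The set $\A$ of admissible potentials consists of those $V$ for which $Q_V$ is negative definite on no plane of $W^{1,2}$, or equivalently on no plane of $C^\infty$. If $V$ is smooth and positive almost everywhere, $\lambda_1(Vg)$ is given by the min-max formula for the quotient $\int|\nabla u|^2/\int Vu^2$. Hence, for such $V$,
\begin{equation}\label{dictionary}
V\in\A\iff\lambda_1(Vg)\ge1 .
\end{equation}

\section{The strict inequality}\label{rigidity}

Throughout this section, $M$ is not diffeomorphic to $\Sph^2$.

\subsection{The energy outside a small disk}

Fix $p\in M$, an isothermal coordinate $\zeta$ centered at $p$, and a cut-off function $\chi$ supported in the chart and equal to $1$ near $p$. The function $\Delta(\chi/\bar\zeta)$, extended by $0$ at $p$, is smooth. Its integral vanishes, because $1/\bar\zeta$ has no flux through the circles centered at $p$. So there is $h\in C^\infty(M,\mathbb C)$ such that
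$$f=\chi/\bar\zeta+h$$
is harmonic on $M\setminus\{p\}$. Near $p$, the function $h$ is harmonic, so $h=\overline{h_1}+h_2$ with $h_1,h_2$ holomorphic and $h_2(p)=0$. We define a new isothermal coordinate $z$ near $p$ by $1/z=1/\zeta+h_1$. Then
$$f=\frac1{\bar z}+\sum_{n\ge1}b_nz^n .$$

For small $r>0$, let $\Omega_r=M\setminus\{|z|<r\}$. For smooth complex functions on $\Omega_r$, put
$$\langle u,v\rangle_r=\frac1{2\pi}\int_{\Omega_r}\nabla u\cdot\nabla\bar v,\qquad u(re^{i\theta})=\sum_{n\in\mathbb Z}u_ne^{in\theta}.$$
On $\partial\Omega_r$ we have $-r\partial_rf=r^{-1}e^{i\theta}-\sum_{n\geq1}nb_nr^ne^{in\theta}$, so Green's formula reads
\begin{equation}\label{green}
\langle u,f\rangle_r=r^{-1}u_1-\sum_{n\ge1}n\,\overline{b_n}\,r^nu_n .
\end{equation}
Taking $u=\bar f$ and $u=f$, we find
$$\langle\bar f,f\rangle_r=0,\qquad \|f\|_r^2=r^{-2}+b_1-\overline{b_1}-\sum_{n\ge1}n|b_n|^2r^{2n}.$$
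Thus $b=-b_1$ is real and $\|f\|_r\le r^{-1}$. The next claim is the only place where the topology of $M$ matters.

\begin{cl}\label{dipole}
We have $b>0$.
\end{cl}

\begin{proof}
As $r\to0$, the curve $\theta\mapsto rf(re^{i\theta})$ converges in $C^1$ to the unit circle. For small $r$, then, $f(\partial\Omega_r)$ is a positively oriented Jordan curve. It encloses the area
$$\pi\sum_{n\ge1}n|f_n|^2\ge\pi(r^{-1}-br)^2\ge\pi r^{-2}-2\pi b .$$
Every enclosed point $q$ belongs to $f(\Omega_r)$. Otherwise $(f-q)/|f-q|$ would be a smooth map $\Omega_r\to\Sph^1$ of odd degree on the boundary. This is impossible, since the preimage of a regular value is a compact $1$-manifold and has an even number of endpoints. Denoting by $|Jf|$ the absolute Jacobian of $f$, we get from the area formula that
$$0\le\int_{\Omega_r}\left(|\nabla f|^2-2|Jf|\right)\le2\pi r^{-2}-2\left(\pi r^{-2}-2\pi b\right)=4\pi b .$$

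Suppose that $b\le0$. Then $|\nabla f|^2=2|Jf|$ on $M\setminus\{p\}$. In an isothermal coordinate $\xi$, this says that the product of the holomorphic functions $\partial_\xi f$ and $\partial_\xi\bar f$ vanishes. So $f$ is holomorphic or antiholomorphic in each connected chart. It is never both, since by unique continuation it is constant on no open set. The charts in which $f$ is holomorphic, together with the chart $\bar z$ at $p$, make $M$ a Riemann surface on which $f$ is meromorphic with a single simple pole. Then $f:M\to\mathbb C\cup\{\infty\}$ is a biholomorphism, contrary to our assumption.
\end{proof}

\begin{cl}\label{exterior}
Let $r$ be small enough and $a=1+br^2$. Then every real $u\in C^\infty(M)$ satisfies
\begin{equation}\label{ext}
\frac1{2\pi}\int_{\Omega_r}|\nabla u|^2\ge a\sum_{|n|=1}|u_n|^2-\frac12\sum_{|n|\ge2}|u_n|^2 .
\end{equation}
\end{cl}

\begin{proof}
Let $R^2=\sum_{n\ge2}|u_n|^2$. By \eqref{green} and the Cauchy--Schwarz inequality,
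$$\left|r\langle u,f\rangle_r-au_1\right|\le Cr^3R$$
with $C$ independent of $r$ and $u$. We apply Bessel's inequality to the orthogonal pair $f,\bar f$, whose norms are at most $r^{-1}$. As $u$ is real, this gives
\begin{align*}
\|u\|_r^2\ge2r^2|\langle u,f\rangle_r|^2&\ge2a^2|u_1|^2-4aCr^3|u_1|R\\
&\ge2a(a-Cr^3)|u_1|^2-2aCr^3R^2 .
\end{align*}
Since $b>0$, we have $a-Cr^3\ge1$ and $2aCr^3\le1$ for small $r$. This proves \eqref{ext}, because $|u_{-n}|=|u_n|$.
\end{proof}

\subsection{An explicit potential}

We place a round sphere, minus a cap, on the disk $\{|z|\le r\}$. The gain $a>1$ in \eqref{ext} lets us put more mass on the boundary circle than was removed with the cap.

\begin{cl}\label{test}
There is $V\in\A$ with $\int V>8\pi$.
\end{cl}

\begin{proof}
Fix $r$ as in claim \ref{exterior}, so small that $m=a-a^{-1}\le\frac12$. Define $T>0$ by $\tanh T=a^{-1}$, and use on the disk the conformal coordinates $(t,\theta)$ given by $z=re^{t-T+i\theta}$, $t\le T$. The measure
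$$\mu=\left(\frac{2\,dt}{\cosh^2t}+m\,\delta_T\right)d\theta,$$
extended by $0$ outside the disk, has mass
$$2\pi\left(2+2a^{-1}+m\right)=2\pi\left(2+a+a^{-1}\right)>8\pi .$$
Let $u\in C^\infty(M)$ be real, and write $u=\sum u_n(t)e^{in\theta}$ on the disk. We show that
\begin{equation}\label{poincare}
\int u^2\,d\mu\le\int|\nabla u|^2\qquad\text{whenever }u_0(0)=0 .
\end{equation}
Set
$$q_n=\int_{-\infty}^T\left(|u_n'|^2+\Big(n^2-\frac2{\cosh^2t}\Big)|u_n|^2\right)dt .$$
By \eqref{ext}, the inequality \eqref{poincare} follows from
\begin{equation}\label{modes}
\begin{gathered}
q_0\ge m|u_0(T)|^2,\qquad q_{\pm1}\ge(m-a)|u_{\pm1}(T)|^2,\\
q_n\ge\left(m+\tfrac12\right)|u_n(T)|^2\quad\text{for }|n|\ge2 .
\end{gathered}
\end{equation}
For a real function $\beta$ and a complex function $v$ of $t$, we have
$$|v'|^2+(\beta'+\beta^2)|v|^2=|v'-\beta v|^2+\left(\beta|v|^2\right)' .$$
We integrate this identity with $v=u_n$ and the following choices of $\beta$.
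\begin{itemize}
\item For $n=0$, take $\beta=(\sinh t\cosh t)^{-1}$. Then $\beta'+\beta^2=-2\cosh^{-2}t$ and $\beta(T)=m$. The functions $\beta v$ and $\beta|v|^2$ are smooth at $t=0$, since $u_0(0)=0$.
\item For $|n|=1$, take $\beta=-\tanh t$. Then $\beta'+\beta^2=1-2\cosh^{-2}t$ and $\beta(T)=-a^{-1}=m-a$.
\item For $|n|\ge2$, take $\beta=1$. Then $\beta'+\beta^2\le n^2-2\cosh^{-2}t$ and $\beta(T)\ge m+\frac12$.
\end{itemize}
In each case $\beta|v|^2\to0$ as $t\to-\infty$, because $u_0$ is bounded and $u_n\to0$ for $n\neq0$. Hence $q_n\ge\beta(T)|u_n(T)|^2$, which gives \eqref{modes}.

It remains to spread out the mass on the circle. For $s>0$, let $\mu_s$ be obtained from $\mu$ by replacing $\delta_T$ with $s^{-1}\mathbf 1_{[T-s,T]}\,dt$. It has the same mass as $\mu$. It also has a bounded density with respect to $dv_g$, since $\cosh^{-2}t=O(|z|^2)$. For $T-s\le t\le T$ we have
$$\int_0^{2\pi}|u(t,\theta)-u(T,\theta)|^2\,d\theta\le s\int|\nabla u|^2 .$$
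So, if $u_0(0)=0$, the triangle inequality and \eqref{poincare} give
$$\|u\|_{L^2(\mu_s)}\le\|u\|_{L^2(\mu)}+\sqrt{ms}\,\|\nabla u\|_{2}\le(1+\sqrt s)\|\nabla u\|_{2}.$$
Define $V$ by $V\,dv_g=(1+\sqrt s)^{-2}\mu_s$. Then $Q_V\ge0$ on a hyperplane of $C^\infty(M)$, so $V\in\A$. For small $s$, we have $\int V>8\pi$.
\end{proof}

\section{Existence and regularity of a maximal metric}\label{existence}

\subsection{Non-concentration}

The only consequence of the strict inequality that we need is a lower bound on the spectrum of $\Delta-V$.

\begin{cl}\label{lower}
For every $\delta>0$ there is $B>0$ such that every smooth $V\in\A$ with $\int V\ge8\pi+\delta$ satisfies
\begin{equation}\label{semibounded}
\int Vu^2\le\int|\nabla u|^2+B\int u^2\qquad\text{for all }u\in W^{1,2}(M).
\end{equation}
\end{cl}

\begin{proof}
Let $x\in M$ and let $U$ be an isothermal disk around $x$. A logarithmic cut-off provides $\alpha\in C^\infty_c(U,[0,\frac\pi2])$, equal to $\frac\pi2$ on a neighborhood $U_x$ of $x$, with $\int|\nabla\alpha|^2<\delta$. These choices do not depend on $V$. The functions $\eta=\sin\alpha$ and $\chi=\cos\alpha$ satisfy
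$$Q_V(\eta)+Q_V(\chi)=\int|\nabla\alpha|^2-\int V<-8\pi .$$
Let $\psi>0$ be the ground state of $\Delta-V$. Since $V\in\A$, we have $Q_V\ge0$ on the $L^2$-orthogonal of $\psi$. By (H), there is a conformal embedding $F:U\to\Sph^2$ with $\int\eta\psi F=0$. As $|F|=1$ and $\int_U|\nabla F|^2\le8\pi$,
\begin{equation}\label{hersch}
0\le\sum_{i=1}^3Q_V(\eta F_i)=Q_V(\eta)+\int\eta^2|\nabla F|^2\le Q_V(\eta)+8\pi .
\end{equation}
Therefore $Q_V(\chi)<0$. But $\chi$ vanishes on $U_x$. So $Q_V(u)\ge0$ for every $u$ supported in $U_x$, or else $Q_V$ would be negative definite on the plane spanned by $u$ and $\chi$.

Now take finitely many smooth functions $\rho_j$, each supported in some $U_x$, with $\sum\rho_j^2=1$. Then
$$0\le\sum_jQ_V(\rho_ju)=Q_V(u)+\int u^2\sum_j|\nabla\rho_j|^2 ,$$
and we can take $B=\max\sum_j|\nabla\rho_j|^2$.
\end{proof}

\subsection{A penalized maximizing sequence}

For $\eps\ge0$ and $V\in L^2(M)$, let
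$$J_\eps(V)=\int V-\frac\eps2\int V^2 .$$
The set $\A$ is weakly closed in $L^2$. Indeed, a product of two functions of $W^{1,2}$ lies in $L^2$, so the negative definiteness of $Q_V$ on a given plane is a weakly open condition on $V$. For $\eps>0$ we have $J_\eps(V)=\frac1{2\eps}-\frac\eps2\|V-\frac1\eps\|_2^2$, and so $J_\eps$ attains its maximum over $\A$ at some $V_\eps$. The next claim will be used both for $\eps>0$ and for $\eps=0$.

\begin{cl}\label{euler}
Let $\eps\ge0$ and let $V$ maximize $J_\eps$ over $\A$. Then $V$ is smooth, and there is a smooth map $\Phi:M\to\mathbb R^k$, for some $k$, such that
\begin{equation}\label{GL}
\Delta\Phi=V\Phi,\qquad|\Phi|^2+\eps V=1 .
\end{equation}
Moreover
\begin{equation}\label{eqV}
\frac\eps2\Delta V+|\Phi|^2V=|\nabla\Phi|^2,
\end{equation}
and $V>0$ if $\eps>0$.
\end{cl}

\begin{proof}
Let $E$ be the kernel of $\Delta-V$, and let $\mathcal C\subset L^2$ be the convex cone of finite sums of squares of elements of $E$. If $(e_i)$ is an $L^2$-orthonormal basis of $E$, the elements of $\mathcal C$ are the functions $\sum c_{ij}e_ie_j$ with $(c_{ij})$ positive semidefinite. The integral of such a function is the trace of $(c_{ij})$, so $\mathcal C$ is closed.

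Suppose that $1-\eps V\notin\mathcal C$. By the Hahn--Banach theorem, there is $Z\in L^2$ with $\int Z(1-\eps V)>0$ and $\int Z\phi^2\le0$ for all $\phi\in E$. Subtracting a small positive constant from $Z$, we keep the first inequality and make $\phi\mapsto-\int Z\phi^2$ positive definite on $E$.

Let $E_+\subset W^{1,2}$ be the closed span of the eigenfunctions of $\Delta-V$ with positive eigenvalue. There are constants $c,C,C'>0$ such that, for $\phi\in E$ and $v\in E_+$, with norms taken in $W^{1,2}$,
\begin{gather*}
Q_V(\phi+v)=Q_V(v)\ge c\|v\|^2,\\
-\int Z(\phi+v)^2\ge c\|\phi\|^2-C\|\phi\|\|v\|-C\|v\|^2\ge-C'\|v\|^2 .
\end{gather*}
For small $t>0$, it follows that $Q_{V+tZ}\ge0$ on $E\oplus E_+$. This space has codimension at most one, so $V+tZ\in\A$. But
$$J_\eps(V+tZ)=J_\eps(V)+t\int Z(1-\eps V)+O(t^2),$$
which contradicts maximality. Thus $1-\eps V\in\mathcal C$, which is \eqref{GL} with $\Phi\in W^{1,2}$.

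If $\eps>0$, then $V=(1-|\Phi|^2)/\eps$ lies in every $L^p$, $p<\infty$. If $\eps=0$, then $|\Phi|=1$ and $\Delta\Phi=V\Phi\in L^2$, so $\Phi\in W^{2,2}$. In that case $0=\frac12\Delta|\Phi|^2=V-|\nabla\Phi|^2$, and again $V$ lies in every $L^p$. In both cases $\Phi\in W^{2,p}$ for all $p<\infty$, so $\Phi\in C^{1,\gamma}$ for all $\gamma<1$. By Schauder estimates, $\Phi$ and $V$ are smooth. Applying $\Delta$ to the second equation of \eqref{GL} gives \eqref{eqV}.

Let $\eps>0$. At a negative minimum of $V$ we would have $\Delta V\le0$ and $|\Phi|^2>1$, contradicting \eqref{eqV}. So $V\ge0$. Also $V\not\equiv0$, since small positive constants are admissible and make $J_\eps$ positive. The strong maximum principle, applied to \eqref{eqV}, gives $V>0$.
\end{proof}

\subsection{The $L^2$ estimate}

Let $K$ be the Gauss curvature of $g$, and let $\kappa=\max|K|$.

\begin{cl}\label{ltwo}
Let $\eps>0$, and let $V>0$ and $\Phi$ be smooth solutions of \eqref{GL}. If \eqref{semibounded} holds, then
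$$\|V\|_2\le8(B+\kappa).$$
\end{cl}

\begin{proof}
We shall test \eqref{semibounded} with $|\nabla\Phi|$, and then with the smooth positive function
$$w=\left(|\nabla\Phi|^2+\eps V^2\right)^{1/2}.$$
Set
$$S=\int V,\qquad X=\int V^2|\Phi|^2=\int|\Delta\Phi|^2,\qquad Y=\eps\int|\nabla V|^2 .$$
Integrating \eqref{eqV} against $1$ and against $V$, and using $|\Phi|^2+\eps V=1$, we obtain
\begin{equation}\label{identities}
\int w^2=S,\qquad\int V|\nabla\Phi|^2=X+\frac Y2,\qquad\int Vw^2=\int V^2+\frac Y2 .
\end{equation}
Let $H=\nabla^2\Phi+\frac12(\Delta\Phi)g$ be the trace-free Hessian of $\Phi$, so that $|H|^2=|\nabla^2\Phi|^2-\frac12|\Delta\Phi|^2$. Bochner's formula $\int|\nabla^2\Phi|^2=\int|\Delta\Phi|^2-\int K|\nabla\Phi|^2$, together with $\int|\nabla\Phi|^2\le S$, gives
\begin{equation}\label{bochner}
\int|\nabla^2\Phi|^2\le X+\kappa S,\qquad\int|H|^2\le\frac X2+\kappa S .
\end{equation}

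First take $u=|\nabla\Phi|$ in \eqref{semibounded}. This function is Lipschitz and $|\nabla u|\le|\nabla^2\Phi|$ almost everywhere. By \eqref{identities} and \eqref{bochner}, we get $X+\frac Y2\le X+(B+\kappa)S$, that is,
\begin{equation}\label{boundY}
Y\le2(B+\kappa)S .
\end{equation}

Next write $\Phi=(\phi_i)$ and $H=(H_i)$. By \eqref{GL}, we have $\nabla^2\phi_i=H_i-\frac12V\phi_i\,g$ and $\sum\phi_i\nabla\phi_i=-\frac\eps2\nabla V$. Hence
$$w\nabla w=\sum_i\nabla^2\phi_i(\nabla\phi_i)+\eps V\nabla V=\sum_iH_i(\nabla\phi_i)+\frac54\,\eps V\nabla V .$$
The right-hand side has norm at most $|H||\nabla\Phi|+\left(\frac54\sqrt\eps\,|\nabla V|\right)\left(\sqrt\eps\,V\right)$. So the Cauchy--Schwarz inequality gives
$$|\nabla w|^2\le|H|^2+2\eps|\nabla V|^2 .$$
We now take $u=w$ in \eqref{semibounded}. By \eqref{identities} and \eqref{bochner},
$$\int V^2+\frac Y2\le\frac X2+2Y+(B+\kappa)S .$$
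Since $|\Phi|\le1$, we have $X\le\int V^2$. With \eqref{boundY}, this yields $\int V^2\le8(B+\kappa)S$. The claim follows, as $S\le\|V\|_2$.
\end{proof}

\subsection{Proof of theorem \ref{thm}}

The case of the sphere is Hersch's theorem. Indeed, by uniformization there is a conformal diffeomorphism $M\to\Sph^2$, so \eqref{hersch} holds with $U=M$ and $\eta=1$. It gives $\int V\le8\pi$ for all smooth $V\in\A$. Thus $\Lambda_1(M,[g])\le8\pi$ by \eqref{dictionary}, and equality is attained by taking for $\Phi$ any conformal diffeomorphism onto $\Sph^2$.

Assume now that $M$ is not a sphere. By claim \ref{test},
$$\Lambda=\sup_{V\in\A}\int V\in(8\pi,+\infty].$$
For every $V\in\A$, we have $\int V_\eps\ge J_\eps(V_\eps)\ge J_\eps(V)$, and $J_\eps(V)\to\int V$ as $\eps\to0$. Hence
$$\int V_\eps\to\Lambda\quad\text{as }\eps\to0 .$$
Each $V_\eps$ is smooth and positive by claim \ref{euler}, so \eqref{dictionary} gives $\int V_\eps\le\Lambda_1(M,[g])$. Conversely, if $\rho>0$ is smooth, then $\lambda_1(\rho g)\rho$ is admissible and has integral $\lambda_1(\rho g)Vol_{\rho g}(M)$. Therefore
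$$\Lambda_1(M,[g])=\Lambda>8\pi ,$$
which is the first assertion of the theorem.

Choose $\delta>0$ with $8\pi+\delta<\Lambda$. For small $\eps$, claim \ref{lower} applies to $V_\eps$, with a constant $B$ independent of $\eps$. By claims \ref{euler} and \ref{ltwo}, these $V_\eps$ are bounded in $L^2$. Along a sequence $\eps\to0$, they converge weakly to some $V\in\A$, and $\int V=\Lambda$. In particular $\Lambda$ is finite and $V$ maximizes $J_0$. Claim \ref{euler} with $\eps=0$ provides a smooth map $\Phi:M\to\Sph^{k-1}$ with
$$\Delta\Phi=V\Phi,\qquad V=|\nabla\Phi|^2 .$$
So $\Phi$ is harmonic, and it is not constant since $\int V>0$.

The zeros of $V$ are described by a classical argument. In an isothermal coordinate $z$ centered at any point, the column vector $\Psi=\partial_z\Phi$ satisfies
$$\partial_{\bar z}\Psi=-|\Psi|^2\Phi=N\Psi,\qquad N=-\Phi\,\overline\Psi^{\,t}.$$
With $P$ given by (KM), the vector $P^{-1}\Psi$ is holomorphic. So either $\Psi$ vanishes near $0$, or $\Psi=z^\ell\Psi_0$ with $\ell\ge0$, $\Psi_0$ smooth and $\Psi_0(0)\ne0$. By this alternative, the points of the first kind form an open and closed set. That set is empty, since $\Phi$ is not constant. Thus $V$ has finitely many zeros, and near each of them
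$$\tilde g=Vg=4|z|^{2\ell}|\Psi_0|^2|dz|^2 .$$
This is a conical singularity of angle $2\pi(\ell+1)$.

Finally, $\lambda_1(\tilde g)\ge1$ by \eqref{dictionary}, and any nonconstant component of $\Phi$ is an eigenfunction of $\tilde g$ with eigenvalue $1$. Hence $\lambda_1(\tilde g)=1$ and
$$\lambda_1(\tilde g)\,Vol_{\tilde g}(M)=\int V=\Lambda_1(M,[g]).$$
The theorem is proved. \hfill$\diamondsuit$

\end{document}
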